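\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Majorana Neutrinos in General Sandwich Waves: Sharp Flavor and Helicity Bounds and an Exact Neutrino--Antineutrino Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how a sandwich $pp$-wave of arbitrary strength and polarization acts on any number of mixed Majorana neutrinos. No weak-field or ray approximation is made, and the results hold beyond focal points. Let $p=E-k_z$ be the conserved light-front momentum. For a beam of definite $p$ prepared in one flavor on a wavefront, the local flavor fractions differ from the vacuum formula by at most $\Delta m^2/4p^2$. The helicity-flip probability is at most $\min(1,m^2/p^2)$. Both bounds are sharp. Behind every plane wave with nondegenerate velocity memory, comoving observers find that the flipped fraction of an isotropic ensemble tends to $m/[2(E+m)]$. The clearest memory appears in the lepton-number-violating channel. For an ideal inertial detector behind a plane wave, the $\nu\to\bar\nu$ and $\bar\nu\to\nu$ rates differ by exactly $\Omega/p$ times the flat-space rate, where $\Omega$ is the curl of the velocity memory. This ratio is independent of the transverse wave packet, the masses and the mixing matrix.
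\end{abstract}

\section{Introduction}

Neutrinos keep their quantum coherence over great distances, which makes them natural probes of spacetime geometry. Their coupling to gravity has been studied since the work of Brill and Wheeler \cite{BW}. Compact sources emit neutrinos and gravitational waves together, so it is natural to ask what record of a wave is left in a neutrino's flavor, helicity and lepton number.

Most answers rely on rays or on weak fields. In geometric optics the flavor phase is proportional to the affine length of the ray \cite{CF}. Dvornikov studied spin and flavor oscillations in gravitational waves quasiclassically \cite{Dv}, and Saadati and Hammad obtained the helicity-flip probability for oblique incidence to second order in the amplitude of a linearly polarized wave \cite{SH}. Majorana neutrinos also undergo $\nu\to\bar\nu$ oscillations \cite{SV}, whose flat-space asymmetries come from the phases of the mixing matrix \cite{GKM}. Gravitational lepton asymmetries have been attributed to the axial part of the spin connection \cite{Mu} and to the gravitational anomaly \cite{APS}.

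Sandwich waves \cite{Br,BPR} allow an exact treatment. They leave test particles with permanent relative velocities \cite{ZDGH,FGHN} and create no particles \cite{Gi,GV}. Collas and Klein followed the spin of a Dirac particle through such a wave \cite{CK}. Andrzejewski and Kosi\'nski reduced the Dirac equation on a $pp$-wave to a Schr\"odinger equation, continued plane-wave states through focal points and studied the change of polarization \cite{AK}. The motion of a classical spin in a plane wave is also known \cite{Wa}, as are the spin Hall corrections for massless particles in terms of the memory tensors \cite{HMOS}.

The closest work is that of Senikoglu \cite{Se}, who solved the Majorana equations for two flavors, and in a revised version for three, in a linearly polarized plane wave of constant amplitude. He reported a transverse flavor pattern and a helicity transition, and interpreted both as memory effects. Both statements need revision. The pattern arises from giving the mass states different momenta, which the flavor-pure initial condition of \cite{Se} excludes. The transition measure is a ratio of the two components of one chiral spinor. It is nonzero for a massless neutrino in flat space and diverges at the focal point, so it is not a flip probability.

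In this paper we treat any number of flavors, arbitrary wave packets, and sandwich $pp$-waves that need not be plane or linearly polarized. We use the Majorana version of the reduction in \cite{AK}, together with light-front spin states \cite{KS} and their Melosh rotation \cite{Me}. These tools are known. We apply them to the helicity operator and to the counting rates of an ideal charged-current detector.

We obtain four results that, to our knowledge, are new. First, the flavor effect obeys a sharp pointwise bound that does not involve the wave, Eq.~(\ref{flavorbound}). Second, so does the helicity flip of any wave packet, Eq.~(\ref{flipbound}). Third, in plane waves the flip is controlled by a geometric measure of memory and has a universal late-time value, Eqs.~(\ref{refined}) and (\ref{universal}). Fourth, the wave enhances $\nu\leftrightarrow\bar\nu$ conversion, and a wave of changing polarization can enhance the two directions unequally, by the exact amount (\ref{asym}).

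Section 2 describes the waves and the observers. Section 3 solves the field equations and defines sources and detectors. Section 4 derives the four results, and Section 5 discusses their scope. We set $\hbar=c=1$.

\section{Sandwich Waves and Their Memory}

We use the coordinates $u=t-z$, $v=(t+z)/2$ and $\bm X=(X_1,X_2)$, with metric
\begin{equation}
g=-2\,du\,dv+2H(u,\bm X)\,du^2+d\bm X^2 .
\end{equation}
The function $H$ vanishes in Region I ($u<0$) and Region III ($u>u_0$). In Region II it is smooth apart from finitely many jumps in $u$, and each of its $\bm X$-derivatives of order two or more is bounded. This covers all piecewise smooth plane waves, in vacuum or with electromagnetic radiation, as well as smooth beams of finite width. For a transverse vector such as $\bm k$, the plain letter denotes the complex combination $k=k_1+ik_2$.

The vectors $\ell=\partial_v$, $n=\partial_u+H\partial_v$, $\partial_1$, $\partial_2$ form a null frame with $g(\ell,n)=-1$ and
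\begin{equation}\label{connection}
\nabla\ell=0,\qquad \nabla\partial_i=-(\partial_iH)\,du\otimes\ell,\qquad \nabla n=-(\partial_iH)\,du\otimes\partial_i .
\end{equation}
The associated orthonormal frame is $e_0=n+\ell/2$, $e_i=\partial_i$, $e_3=\ell/2-n$.

Since $\ell$ is parallel, a freely falling observer who starts at rest keeps $g(T,\ell)=-1$. The four-velocity therefore has the form
\begin{equation}\label{observer}
T=n+a_i\partial_i+\tfrac12\big(1+|a|^2\big)\ell,\qquad \bm a=d\bm X/du .
\end{equation}
On the wavefront $u=\text{const}$ where measurements are made, we allow any family of observers (\ref{observer}) with $\bm a=\nabla S(\bm X)$, where $S$ is smooth with polynomially bounded derivatives. A constant $\bm a$ in Region III describes an \emph{inertial} laboratory.

A plane wave has $H=\frac12\bm X^TW(u)\bm X$ with $W$ symmetric, and it is a vacuum wave when $W$ is traceless. Particles initially at rest follow $\bm X(u)=J(u)\bm X(0)$, where
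\begin{equation}
J''=WJ,\qquad J(0)=1,\qquad J'(0)=0 .
\end{equation}
The Wronskian $J^TJ'-J'^TJ$ is constant and hence zero, so $J'J^{-1}$ is symmetric. Wherever $\det J\neq0$, these particles form an allowed family with $\bm a=J'J^{-1}\bm X$. We call them the \emph{comoving} observers. They are the observers at rest in Rosen coordinates.

In Region III we have $J(u)=J(u_0)+(u-u_0)C$ with $C=J'(u_0)$. The matrix $C$ is the velocity memory: a particle initially at rest at $\bm X$ leaves with velocity $C\bm X$. We call the curl of this field the \emph{twist},
\begin{equation}\label{twist}
\Omega=C_{21}-C_{12}.
\end{equation}

The wave of \cite{Se} is, up to coordinate conventions, $W=b^2\diag(1,-1)$ with $0<bu_0<\pi/2$. Behind it, $J=\diag(F,G)$ with
\begin{equation}\label{FG}
F=\cosh bu_0+b(u-u_0)\sinh bu_0,\qquad G=\cos bu_0-b(u-u_0)\sin bu_0 .
\end{equation}
Like every linearly polarized wave, it has $\Omega=0$.

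Two such pulses in succession already have a twist. Let each last a time $L$, put $x=bL$, and rotate the second through an angle $\gamma$. Then $C=C_2J_1+J_2C_1$, where $J_1=\diag(\cosh x,\cos x)$, $C_1=b\diag(\sinh x,-\sin x)$, and $J_2$, $C_2$ are the rotated matrices. The rotation sends the Pauli matrix $\sigma_3$ to $\sigma_3\cos2\gamma+\sigma_1\sin2\gamma$. The only antisymmetric terms in $C$ are those proportional to $\sigma_1\sigma_3$, and they give
\begin{equation}\label{example}
\Omega=b\,(\cosh x-\cos x)(\sinh x+\sin x)\sin2\gamma .
\end{equation}
This is positive for all $b,L>0$ and $0<\gamma<\pi/2$.

\section{Neutrino Equation in a General Sandwich Wave Spacetime}

\subsection{The Coupled Flavor Equations}

Let $\Phi=(\Phi_1,\Phi_2)^T$ be a left-handed spinor whose two components are columns in flavor space. It is a test field obeying
\begin{equation}
i\bar\sigma^a\nabla_{e_a}\Phi=M\,i\sigma_2\Phi^*,\qquad \bar\sigma^a=(1,-\sigma_1,-\sigma_2,-\sigma_3),
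\end{equation}
with $M$ a complex symmetric mass matrix.

By (\ref{connection}), the spin connection is $du$ times a combination of the generators $\sigma(\ell)\bar\sigma(e_i)$. Since $du=-g(\ell,\cdot)$, its contribution to the equation contains the factor $\bar\sigma(\ell)\sigma(\ell)\propto g(\ell,\ell)=0$. With $\bm P=-i\nabla_{\bm X}$ and $P=P_1+iP_2$, we are left with
\begin{equation}\label{components}
2i(\partial_u+H\partial_v)\Phi_1+P^\dagger\Phi_2=M\Phi_2^*,\qquad
P\Phi_1+i\partial_v\Phi_2=-M\Phi_1^* .
\end{equation}

\subsection{Diagonalization and the Decoupled System}

Takagi's theorem \cite{Ta} gives $M=U\diag(m_j)U^T$ with $U$ unitary and $m_j\ge0$. Writing $\Phi=UN$, each field $N_j$ obeys (\ref{components}) with $M$ replaced by $m_j$. We suppress $j$ for the moment and insert
\begin{equation}
N=A\,e^{-ipv}+B^*e^{ipv},\qquad p>0 .
\end{equation}
In the flat regions $p=E-k_z$. The second equation in (\ref{components}) is a constraint. Using $(Pf^*)^*=-P^\dagger f$, its solution is
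\begin{equation}\label{AB}
A=\begin{pmatrix}\xi\\ -(P\xi+m\eta)/p\end{pmatrix},\qquad
B=\begin{pmatrix}\eta\\ (m\xi-P^\dagger\eta)/p\end{pmatrix}.
\end{equation}
The first equation in (\ref{components}) becomes
\begin{align*}
2(i\partial_u+pH)\xi&=mB_2-P^\dagger A_2=(\bm P^2+m^2)\xi/p,\\
2(i\partial_u+pH)\eta&=-mA_2-PB_2=(\bm P^2+m^2)\eta/p .
\end{align*}
The doublet $\psi_j=(\xi_j,\eta_j)^T$ therefore evolves as
\begin{equation}\label{solution}
\psi_j(u)=\tau_j\,K\psi_j(0),\qquad \tau_j=e^{-im_j^2u/2p},\qquad
i\partial_uK=\Big(\frac{\bm P^2}{2p}-pH\Big)K,\qquad K(0)=1 .
\end{equation}

For a smooth real potential whose spatial derivatives of order two and higher are bounded, the Schr\"odinger propagator exists, is unitary on $L^2(\mathbb R^2)$ and preserves the Schwartz space \cite{Fu}. We apply this between the jumps of $H$. Equation (\ref{solution}) then holds for all $u$, including focal points. The operator $K$ is the same for all masses and for both entries of $\psi_j$.

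In the quantum theory $\psi$ is the one-particle wave function, with squared norm $\int dp\sum_j\|\psi_j\|^2$, where $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$. Up to a common constant, $A$ and $B$ are the Fourier components of $\langle0|N|\psi\rangle$ and $\langle0|N^\dagger|\psi\rangle$. Different values of $p$ add incoherently in any quantity integrated over $v$, so we work at fixed $p$.

For the observers (\ref{observer}), the relative transverse momentum is
\begin{equation}
\bm\Pi=\bm P-p\,\bm a=e^{ipS}\bm P\,e^{-ipS},
\end{equation}
and its two components commute. The null rotation to their rest frame sends $(\Phi_1,\Phi_2)$ to $(\Phi_1,\Phi_2+a\Phi_1)$. It leaves $\xi$ and $\eta$ unchanged and replaces $P$ by $\Pi$ in (\ref{AB}).

\subsection{Sources and Detectors}

A charged-current detector counts a $\nu_\beta$ through the field $\Phi_\beta$ and a $\bar\nu_\beta$ through $\Phi_\beta^\dagger$. We use an ideal detector in the sense of Glauber \cite{Gl}: it is local and unpolarized, acts at first order, and has a flat energy response. Its rate per unit target density is the Weyl current of the relevant matrix element, contracted with $T$. For (\ref{observer}), this contraction is the Hermitian form
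\begin{equation}\label{form}
\Phi^\dagger\big(T^0+T^1\sigma_1+T^2\sigma_2+T^3\sigma_3\big)\Phi=|\Phi_1|^2+|\Phi_2+a\Phi_1|^2 .
\end{equation}
Evaluating it on $UA$ and $UB^*$ gives the counting densities for $\nu_\beta$ and $\bar\nu_\beta$:
\begin{align}
\rho_\beta&=\Big|\sum_jU_{\beta j}\xi_j\Big|^2+\frac1{p^2}\Big|\sum_jU_{\beta j}(\Pi\xi_j+m_j\eta_j)\Big|^2,\label{rho}\\
\bar\rho_\beta&=\Big|\sum_jU^*_{\beta j}\eta_j\Big|^2+\frac1{p^2}\Big|\sum_jU^*_{\beta j}(m_j\xi_j-\Pi^\dagger\eta_j)\Big|^2.\label{rhobar}
\end{align}

An unpolarized $\nu_\alpha$ source at rest in Region I prepares an equal mixture of the two states $\int d^4x\,f\,\Phi^\dagger_{\alpha s}|0\rangle$, where $s=1,2$ is the spinor index. The conjugate $\bar\nu_\alpha$ source has the same profile $f$, with $\Phi$ in place of $\Phi^\dagger$. Let $\hat f$ be the Fourier transform of $f$ in $v$, and define
\begin{equation}
f_j=\int du\;e^{iu(\bm P^2+m_j^2)/2p}\,\hat f(u,p,\bm X).
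\end{equation}
We assume that the $f_j$ are Schwartz functions.

The overlap of the $\nu_\alpha$ state with an arbitrary $\psi$ is $\sum_jU_{\alpha j}\langle f_j,A_{js}(0)\rangle$. For the $\bar\nu_\alpha$ state it is $\sum_jU^*_{\alpha j}\langle f_j,B_{js}(0)\rangle$. Taking adjoints in (\ref{AB}) and dropping an overall sign, we read off the wave functions for $s=1$ and $s=2$:
\begin{align}
\nu_\alpha:&\qquad \psi_j(0)=U^*_{\alpha j}\begin{pmatrix}f_j\\0\end{pmatrix},\qquad
\psi_j(0)=\frac{U^*_{\alpha j}}p\begin{pmatrix}P^\dagger f_j\\ m_jf_j\end{pmatrix},\label{nusource}\\
\bar\nu_\alpha:&\qquad \psi_j(0)=U_{\alpha j}\begin{pmatrix}0\\f_j\end{pmatrix},\qquad
\psi_j(0)=\frac{U_{\alpha j}}p\begin{pmatrix}m_jf_j\\ -Pf_j\end{pmatrix}.\label{antisource}
\end{align}
A source located on the front $u=0$ has all $f_j$ equal to one function, which we again call $f$. The initial state of \cite{Se} is the first state in (\ref{nusource}), with $f$ a plane wave.

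\section{Analysis}

\subsection{A Sharp Bound on Flavor Modulation}

Consider first the flux of flavor $\beta$ through a whole wavefront. It is proportional to $\|\sum_jU_{\beta j}\xi_j(u)\|^2$. By (\ref{solution}) and the unitarity of $K$, this equals $\|\sum_jU_{\beta j}\tau_j\xi_j(0)\|^2$, which does not depend on $H$. For every incoming state, the total flux of each flavor is exactly what it would be in Minkowski space.

A pattern across the front could survive this integration, so we now work at a single point. Take a $\nu_\alpha$ source on $u=0$ and define the flavor vectors
\begin{equation}
w_\beta=\sum_jU_{\beta j}U^*_{\alpha j}\tau_j,\qquad \tilde w_\beta=\sum_jU_{\beta j}U^*_{\alpha j}m_j^2\tau_j .
\end{equation}
The unit vector $w$ holds the ordinary vacuum amplitudes, with $u/p$ playing the role of $L/E$. Inserting the two states (\ref{nusource}) into (\ref{rho}) and averaging gives
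\begin{equation}\label{local}
2\rho_\beta=Z\,|w_\beta|^2+\big|z_3w_\beta+z_0\tilde w_\beta/p^2\big|^2,\qquad Z=|z_0|^2+|z_1|^2+|z_2|^2,
\end{equation}
where
\[
z_0=Kf,\qquad z_1=\Pi Kf/p,\qquad z_2=KP^\dagger f/p,\qquad z_3=\Pi KP^\dagger f/p^2 .
\]
The wave and the observer enter only through these four numbers. Wherever the total density is nonzero, the local flavor fraction is $\Prob_{\alpha\beta}=\rho_\beta/\sum_{\beta'}\rho_{\beta'}$.

Decompose $\tilde w=m_\alpha^2w+D_\alpha w^\perp$, where $w^\perp$ is a unit vector orthogonal to $w$ and
\begin{equation}
m_\alpha^2=\sum_j|U_{\alpha j}|^2m_j^2,\qquad D_\alpha^2=\sum_j|U_{\alpha j}|^2\big(m_j^2-m_\alpha^2\big)^2 .
\end{equation}
Since $D_\alpha$ is a standard deviation, $D_\alpha\le\Delta m^2/2$, where $\Delta m^2$ is the largest squared-mass splitting.

If $Z=0$, then $z_0=0$ and $\Prob_{\alpha\beta}=|w_\beta|^2$. Otherwise, after removing a common phase from the last term of (\ref{local}), the $\Prob_{\alpha\beta}$ are the diagonal entries of
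\[
\varrho=\frac{ww^\dagger+(yw+\epsilon w^\perp)(yw+\epsilon w^\perp)^\dagger}{1+r^2},\qquad
\epsilon=\frac{D_\alpha|z_0|}{p^2\sqrt Z}\le\frac{D_\alpha}{p^2},
\]
for some complex $y$, with $r^2=|y|^2+\epsilon^2$. In the basis $(w,w^\perp)$,
\begin{equation}\label{difference}
\varrho-ww^\dagger=\frac{\epsilon}{1+r^2}\begin{pmatrix}-\epsilon&y\\ y^*&\epsilon\end{pmatrix}.
\end{equation}
The eigenvalues of this matrix are $\pm\epsilon r/(1+r^2)$, of modulus at most $\epsilon/2$. Hence, for every wave, every source profile $f$ and every point,
\begin{equation}\label{flavorbound}
\boxed{\;\big|\Prob_{\alpha\beta}-|w_\beta|^2\big|\le\frac{D_\alpha}{2p^2}\le\frac{\Delta m^2}{4p^2}\;}
\end{equation}

The constants cannot be lowered, because equality already occurs for $H=0$ and $\bm a=0$. Take two maximally mixed flavors, so that $D_\alpha=\Delta m^2/2$, and let $p^2\ge D_\alpha$. Choose $z_0(\bm X)$ to have value $1$ and zero gradient at the point. Then $\epsilon=D_\alpha/p^2$, and $y$ can be set freely through the Laplacian of $z_0$. Choose $u$ so that $|w_\alpha|^2=(1-\epsilon)/2$, and choose $y$ so that $r=1$ and $yw_\alpha w_\alpha^{\perp*}\ge0$. The $\alpha\alpha$ entry of (\ref{difference}) is then $\frac\epsilon2[\epsilon^2+(1-\epsilon^2)]=\epsilon/2$.

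No wave, however strong, can therefore exceed the largest flavor shift that diffraction produces in flat space. For $\Delta m^2=2.5\times10^{-3}\,\mathrm{eV}^2$ and $p=10$~MeV, the bound is below $10^{-17}$. If the beam has a spread in $p$ and counts are summed over $v$, the local fractions are weighted averages of those at fixed $p$. The wave can then also change the weights, by redistributing intensity over the front.

This settles the status of the memory phase in \cite{Se}. With nontrivial mixing, a superposition of mass-state plane waves has pure flavor on all of $u=0$ only if their momenta $(p,\bm k)$ coincide. The longitudinal, transverse and memory phases of \cite{Se} then vanish identically.

\subsection{A Sharp Bound on Helicity Flips}

Helicity does not mix the mass states, so we fix one mass $m>0$. For transverse momentum $\bm k$, write
\[
\kappa=|k|,\qquad k_z=\frac{\kappa^2+m^2-p^2}{2p},\qquad q=\sqrt{\kappa^2+k_z^2},\qquad d=\kappa^2+p^2-m^2 .
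\]
Here $q$ is the magnitude of the three-momentum, and $d^2+4m^2\kappa^2=4p^2q^2$.

Twice the helicity acts on $A$ as $(k_1\sigma_1+k_2\sigma_2+k_z\sigma_3)/q$. By (\ref{AB}), $\xi=A_1$ and $\eta=-(kA_1+pA_2)/m$. In these variables the same operator is
\begin{equation}\label{helicity}
h(\bm k)=-\frac1{2pq}\begin{pmatrix}d&2mk^*\\2mk&-d\end{pmatrix}
=-\begin{pmatrix}\cos\theta&e^{-i\phi}\sin\theta\\ e^{i\phi}\sin\theta&-\cos\theta\end{pmatrix},
\end{equation}
where $\phi=\arg k$ and $\theta\in[0,\pi]$ is given by
\begin{equation}\label{theta}
\cos\theta=\frac d{2pq},\qquad \sin\theta=\frac mp\,\frac\kappa q .
\end{equation}
This is the Melosh-type rotation between light-front spin and helicity \cite{Me}.

Incoming helicity is measured by $h(\bm P)$. We define the helicity seen by the observers (\ref{observer}) as $h(\bm\Pi)$, which is well defined because $\Pi_1$ and $\Pi_2$ commute. For an inertial laboratory it is the usual helicity operator. For comoving observers it is, mode by mode, the helicity in the Rosen frame.

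Suppose $p>m$. Then $d>0$, and (\ref{theta}) gives $\theta\le\theta_*=\arcsin(m/p)<\pi/2$ for all $\bm k$. The eigenvectors of (\ref{helicity}) with eigenvalues $-1$ and $+1$ are
\[
\big(\cos\tfrac\theta2,\ e^{i\phi}\sin\tfrac\theta2\big)^T,\qquad
\big(-e^{-i\phi}\sin\tfrac\theta2,\ \cos\tfrac\theta2\big)^T .
\]
Every normalized incoming packet $\psi$ of negative helicity therefore has $\|\eta\|=\sin\lambda$ with $0\le\lambda\le\theta_*/2$. Likewise, every normalized outgoing packet $\psi'$ of positive helicity has $\|\xi'\|=\sin\lambda'$ with $0\le\lambda'\le\theta_*/2$. Since $K$ acts unitarily on each entry separately,
\[
|\langle\psi',K\psi\rangle|\le\|\xi'\|\,\|\xi\|+\|\eta'\|\,\|\eta\|=\sin(\lambda+\lambda')\le\frac mp .
\]
The flip probability is the supremum of $|\langle\psi',K\psi\rangle|^2$ over such $\psi'$, and the reverse flip is treated in the same way. For every wave, packet and allowed family of observers,
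\begin{equation}\label{flipbound}
\boxed{\;\Prob_{\rm flip}\le\min\Big(1,\frac{m^2}{p^2}\Big)\;}
\end{equation}
For a superposition of masses and of values of $p$, the right side is replaced by its mean in the incoming state. The next subsection shows that (\ref{flipbound}) is sharp for every $p$.

\subsection{Transverse Momentum Dependence and the Late-Time Limit}

We now take a plane wave and its comoving observers. The Heisenberg operators $\bm X(u)=K^\dagger\bm XK$ and $\bm P(u)=K^\dagger\bm PK$ obey $\partial_u\bm X=\bm P/p$ and $\partial_u\bm P=pW\bm X$. Hence $J^T\bm P(u)-pJ'^T\bm X(u)$ is constant and equal to $\bm P$. Since $J^TJ'J^{-1}=J'^T$, we obtain
\begin{equation}\label{comoving}
K^\dagger\bm\Pi K=(J^T)^{-1}\bm P
\end{equation}
on every front with $\det J\ne0$, whether before or after a focal point.

The incoming and outgoing helicities are thus functions of the same operator $\bm P$. Put $\bm k'=(J^T)^{-1}\bm k$, and let primes on $\kappa,k_z,q,\theta,\phi$ refer to $\bm k'$. The overlap of the eigenvectors above gives
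\begin{equation}\label{exactflip}
\Prob_{\rm flip}(\bm k)=\sin^2\frac{\theta-\theta'}2+\sin\theta\,\sin\theta'\,\sin^2\frac{\phi-\phi'}2 .
\end{equation}
The flip probability of a packet is exactly the average of (\ref{exactflip}) over its incoming momentum distribution. The underlying spin evolution is known \cite{AK,Wa}. Our interest is in the consequences of (\ref{exactflip}).

In the wave (\ref{FG}), take $\bm k$ along the $X_2$ axis with $\kappa^2=|p^2-m^2|$, and observe on the front where $G=-1$. Then $\bm k'=-\bm k$ and $\Prob_{\rm flip}=\sin^2\theta$. For $p>m$ we have $k_z=0$, and this equals $m^2/p^2$. For $p<m$ we have $d=0$, and it equals $1$. For $p=m$ it tends to $1$ as $\kappa\to0$. Narrow packets therefore approach equality in (\ref{flipbound}) for every wave of \cite{Se}, however weak, and $p=m$ is the exact threshold for complete reversal. At the focal point $G\to0$ with $k_2\neq0$, we have $\theta'\to0$, and the probability tends to the finite value $\sin^2(\theta/2)$.

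The size of the memory refines the bound to
\begin{equation}\label{refined}
\boxed{\;\Prob_{\rm flip}(\bm k)\le\min\Big(1,\frac{m^2}{p^2}\Big)\,\frac{|k-k'|^2}{(|k|+|k'|)^2}\;}
\end{equation}
for $\bm k\neq0$. To prove this, fix $\kappa$ and $\kappa'$. Both sides are affine in $\sin^2[(\phi-\phi')/2]$, so it suffices to check antiparallel and parallel momenta. In the antiparallel case the left side is $\sin^2[(\theta+\theta')/2]$. It is at most $1$, and at most $\sin^2\theta_*$ when $p>m$.

In the parallel case the left side is $\sin^2[(\theta-\theta')/2]$. From (\ref{theta}) we find
\begin{equation}\label{identity}
\sin(\theta-\theta')=\frac mp\;\frac{\kappa'-\kappa}{\kappa'+\kappa}\;\frac{\kappa'k_z+\kappa k_z'}{qq'} .
\end{equation}
The last factor has modulus at most $1$ by the Cauchy--Schwarz inequality. For $p>m$ we have $|\theta-\theta'|\le\pi/2$, so $\sin(|\theta-\theta'|/2)\le|\sin(\theta-\theta')|$ and the claim follows. For $p\le m$, put $\zeta=\tan(\theta/2)$. The limit $\kappa'\to\kappa$ in (\ref{identity}) gives $\partial\ln\zeta/\partial\ln\kappa=-k_z/q$, so $|\ln(\zeta/\zeta')|\le|\ln(\kappa/\kappa')|$. Therefore
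\[
\sin\frac{|\theta-\theta'|}2=\frac{|\zeta-\zeta'|}{\sqrt{(1+\zeta^2)(1+\zeta'^2)}}\le\frac{|\zeta-\zeta'|}{\zeta+\zeta'}\le\frac{|\kappa-\kappa'|}{\kappa+\kappa'},
\]
which completes the proof.

The geometric factor in (\ref{refined}) is also optimal. As $p\to0$ we have $\zeta\to m/\kappa$, and (\ref{exactflip}) tends to $m^2|k-k'|^2/[(m^2+\kappa^2)(m^2+\kappa'^2)]$. Rescaling $\bm k$ so that $\kappa\kappa'=m^2$ gives equality in this limit. Hence
\begin{equation}\label{supremum}
\sup_{p,\,\bm k}\Prob_{\rm flip}=\max_{|\bm e|=1}\left(\frac{|J^T\bm e-\bm e|}{|J^T\bm e|+1}\right)^2 .
\end{equation}
The largest possible flip is independent of the mass, and it vanishes only if $J=1$.

Finally, suppose $\det C\neq0$, as is the case for (\ref{FG}). Then $\bm k'\to0$ as $u\to\infty$. So $\theta'\to0$ for $p>m$, and $\theta'\to\pi$ for $p<m$. Using $d=2pE-2m^2$, we obtain
\begin{equation}
\lim_{u\to\infty}\Prob_{\rm flip}=\frac12\left[1-\sgn(p-m)\,\frac{E-m^2/p}q\right],\qquad p\ne m .
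\end{equation}
All details of the wave have dropped out.

In an isotropic ensemble of energy $E$ and definite helicity, $p$ is uniformly distributed on $[E-q,E+q]$. Since $(E-q)(E+q)=m^2$, the logarithms cancel in
\[
\frac1{2q^2}\left(\int_m^{E+q}-\int_{E-q}^m\right)\Big(E-\frac{m^2}p\Big)\,dp=\frac{E(E-m)}{q^2}=\frac E{E+m}.
\]
By dominated convergence,
\begin{equation}\label{universal}
\boxed{\;\lim_{u\to\infty}\langle\Prob_{\rm flip}\rangle=\frac m{2(E+m)}\;}
\end{equation}
At high energy this is of first order in $m/E$, although the flip in any fixed direction with $k_z<q$ is at most of second order. The leading term comes from the narrow forward cone $p<m$, in which most neutrinos end up reversed relative to the recoiling observers.

\subsection{Neutrino--Antineutrino Conversion and Its Asymmetry}

We return to a general $pp$-wave and allow any source in Region I. Define
\begin{equation}
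\chi_\beta=\frac1p\sum_jU^*_{\alpha j}U^*_{\beta j}m_j\tau_jf_j,\qquad
\bar\chi_\beta=\frac1p\sum_jU_{\alpha j}U_{\beta j}m_j\tau_jf_j ,
\end{equation}
and introduce the operator for the momentum kick seen by the detectors,
\begin{equation}
\bm\Delta=K^\dagger\bm\Pi K-\bm P,\qquad \Delta=\Delta_1+i\Delta_2 .
\end{equation}

Insert the states (\ref{nusource}) into (\ref{rhobar}). The first gives $|K\chi_\beta|^2$. The second gives $|K\chi_\beta|^2+|(KP^\dagger-\Pi^\dagger K)\chi_\beta|^2/p^2$. In the same way, the states (\ref{antisource}) inserted into (\ref{rho}) give $|K\bar\chi_\beta|^2$ and $|K\bar\chi_\beta|^2+|(\Pi K-KP)\bar\chi_\beta|^2/p^2$. We average over the source spin and integrate over the front. The rates for $\nu_\alpha\to\bar\nu_\beta$ and $\bar\nu_\alpha\to\nu_\beta$ are then
\begin{equation}\label{rates}
R_{\alpha\beta}=\|\chi_\beta\|^2+\frac{\|\Delta^\dagger\chi_\beta\|^2}{2p^2},\qquad
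\bar R_{\alpha\beta}=\|\bar\chi_\beta\|^2+\frac{\|\Delta\bar\chi_\beta\|^2}{2p^2}.
\end{equation}
In Minkowski space with the detector at rest, $\Delta=0$ and we recover the usual rates \cite{SV,GKM}. Equation (\ref{rates}) shows that a wave can only increase them.

Let $R$ and $\bar R$ be the rates summed over $\beta$. By the unitarity of $U$,
\begin{equation}\label{summed}
R=R_0+\sum_j\frac{|U_{\alpha j}|^2m_j^2}{2p^4}\|\Delta^\dagger f_j\|^2,\qquad
\bar R=R_0+\sum_j\frac{|U_{\alpha j}|^2m_j^2}{2p^4}\|\Delta f_j\|^2,
\end{equation}
where $R_0=p^{-2}\sum_j|U_{\alpha j}|^2m_j^2\|f_j\|^2$ is their common flat-space value. The phases of $U$ have disappeared, so any difference between $R$ and $\bar R$ comes from the commutator $[\Delta,\Delta^\dagger]$.

The increase has a universal ceiling. The total lepton-number-conserving rate, computed from (\ref{rho}) and (\ref{nusource}), is
\[
R_{\nu\to\nu}=\frac12\sum_j|U_{\alpha j}|^2\left[\|f_j\|^2+\frac{\|\Pi Kf_j\|^2+\|P^\dagger f_j\|^2}{p^2}+\frac{\|(\Pi KP^\dagger+m_j^2K)f_j\|^2}{p^4}\right].
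\]
Because $\Pi$ commutes with $\Pi^\dagger$, we have $\|\Delta^\dagger f_j\|^2\le2\|\Pi Kf_j\|^2+2\|P^\dagger f_j\|^2$. Comparing term by term gives
\begin{equation}\label{ceiling}
R\le\frac{2m_{\max}^2}{p^2}\,R_{\nu\to\nu}.
\end{equation}
For a single mass, equality is approached by narrow packets with $\bm k'=-\bm k$ and $\kappa=m$, as realized above with comoving observers at $G=-1$.

We now compute the asymmetry for a plane wave and an inertial detector in Region III. Let $\tilde J$ solve $\tilde J''=W\tilde J$ with $\tilde J(0)=0$ and $\tilde J'(0)=1$. The Heisenberg equations give $\bm P(u)=pC\bm X+\tilde J'\bm P$, and $\bm\Delta=\bm P(u)-\bm P-p\bm a$ with $\bm a$ constant. The components of $\bm P(u)$ commute with each other, as do those of $\bm P$. Only the cross terms remain:
\begin{equation}\label{commutator}
[\Delta_1,\Delta_2]=-[P_1(u),P_2]-[P_1,P_2(u)]=ip\,(C_{21}-C_{12}),\qquad [\Delta,\Delta^\dagger]=2p\,\Omega .
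\end{equation}
Thus $\|\Delta^\dagger f_j\|^2-\|\Delta f_j\|^2=2p\Omega\|f_j\|^2$, and (\ref{summed}) yields
\begin{equation}\label{asym}
\boxed{\;R-\bar R=\frac\Omega p\,R_0\;}
\end{equation}
This holds for every plane wave, source profile and mass matrix. By (\ref{example}), the asymmetry is nonzero for explicit vacuum waves.

The effect cannot be removed by changing the inertial frame of the detector. The rates are linear in $T$ by (\ref{form}), and the vectors (\ref{observer}) with constant $\bm a$ span the tangent space. For an arbitrary constant four-velocity, the right side of (\ref{asym}) is therefore multiplied by the positive factor $-g(T,\ell)$. The detector does have to move rigidly. For the comoving family, (\ref{comoving}) shows that $\Delta_1$ and $\Delta_2$ commute. Both rates are then enhanced by the same factor, the mean of $1+|k-k'|^2/2p^2$.

Equation (\ref{commutator}) is the algebra of kinetic momenta in a uniform magnetic field, so the squared kick has Landau levels. For $\Omega>0$, the operator $c=\Delta/\sqrt{2p\Omega}$ satisfies $[c,c^\dagger]=1$, and (\ref{rates}) becomes
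\begin{equation}\label{landau}
R_{\alpha\beta}=\Big\langle\chi_\beta,\Big[1+\frac\Omega p\big(c^\dagger c+1\big)\Big]\chi_\beta\Big\rangle,\qquad
\bar R_{\alpha\beta}=\Big\langle\bar\chi_\beta,\Big[1+\frac\Omega p\,c^\dagger c\Big]\bar\chi_\beta\Big\rangle .
\end{equation}
Every $\nu_\alpha\to\bar\nu_\beta$ channel is enhanced by at least the factor $1+\Omega/p$, whatever the source. For $\Omega<0$ the two directions exchange roles.

This minimum is attained. The pair $(\Delta_1,\Delta_2)/\sqrt{p\Omega}$ is canonical, so an affine symplectic map takes it to $(X_1,P_1)$. The unitary operator implementing this map preserves the Schwartz space, so there are Schwartz functions with $cf=0$. For a source on $u=0$ with such a profile, the wave leaves every $\bar\nu\to\nu$ rate unchanged and multiplies every $\nu\to\bar\nu$ rate by exactly $1+\Omega/p$.

The asymmetry is a quantum effect, of relative size $\hbar\Omega/p$ in ordinary units. It differs from the mechanisms of \cite{Mu,APS}, since here the spin connection drops out of the field equation and the Pontryagin density vanishes. Its nearest relative is the spin Hall correction to the transverse momentum of massless particles, which is governed by the same memory tensor $C$ \cite{HMOS}.

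\section{Conclusion}

A sandwich $pp$-wave acts on all neutrino masses and on both light-front spin states through one unitary operator. This limits what the wave can do. At fixed $p$ it leaves the total flavor fluxes unchanged, keeps the local fractions of a flavor-pure beam within $\Delta m^2/4p^2$ of the vacuum formula, and flips helicity with probability at most $\min(1,m^2/p^2)$. These sharp bounds replace the flavor pattern and the divergent transition measure of \cite{Se}, and they hold for a much larger class of waves and states.

Within these limits there are real memory effects. For comoving observers, the largest helicity flip measures the departure of $J$ from the identity, and any nondegenerate velocity memory leads to the isotropic flipped fraction $m/[2(E+m)]$. For an inertial detector, the twist of the velocity memory splits the $\nu\to\bar\nu$ and $\bar\nu\to\nu$ rates by exactly $(\Omega/p)R_0$. This last effect requires Majorana masses and a polarization that changes during the pulse.

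The results are exact for test fields without matter effects, and the rate formulas refer to the ideal detector of Section 3.3. The late-time law uses the unlimited transverse extent of a plane wave, and we do not claim that any of these effects is within experimental reach. Natural extensions are to include a realistic detector response and to find the counterpart of the twist for radiation from an isolated source.

\section*{Data Availability Statement}
This work is analytical and uses no data.

\end{document}
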